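# Totally Asynchronous Distributed Optimization without Strong Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asynchronous Prox-DGD and DGD-ATC are known to converge with step-sizes that ignore the delays. However, the convergence rates available for these step-sizes, and the guarantees under unbounded delays, require every local objective function to be strongly convex. This paper removes that requirement without changing the algorithms or their step-size ranges. For convex problems under total asynchrony, we show that the current iterate of each node is a block of an $O(1/m)$-optimal solution to the penalized problem that the synchronous method solves, where $m$ is the number of completed epochs. The constants do not depend on the delays, and the constant in our main bound is asymptotically sharp. We also prove that the iterates converge for all initial points and all totally asynchronous schedules if and only if the fixed point is unique. Finally, we derive linear rates that need no strongly convex node, and an $O(1/k)$ rate for the joint iterate under partial asynchrony.

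## I. Introduction

In consensus optimization, the nodes of a network minimize a sum of private cost functions by exchanging messages with their neighbors. Asynchronous methods let each node proceed with whatever information it has, so that a slow processor or link does not stall the others. They are usually analyzed under *partial asynchrony*, where the delays are bounded, or *total asynchrony*, where they need not be [2].

Most asynchronous methods pay for outdated information through the step-size. Some let it diminish [3], [4], and others fix it at a value that shrinks with a delay bound [5]–[7]. The analyses in [8], [9] allow unbounded delays, but tie the step-size to their size, distribution, or growth. A fixed *delay-free* step-size is achieved in [10] for convex problems under total asynchrony, but with a central coordinator.

For general undirected networks, the strongest delay-free results that we know of are due to Wu, Liu, Magnússon, and Johansson [1]. They study asynchronous versions of Prox-DGD [11] and DGD-ATC [12]. When all local functions are strongly convex, they prove convergence under total asynchrony and a linear rate. For convex functions, they prove convergence under partial asynchrony, with no rate. There is a real obstacle to going further: if all cost functions are zero, the methods reduce to asynchronous averaging, which can oscillate forever under total asynchrony [2, Sec. 7.1].

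This paper shows that such oscillation is the only way in which the methods can fail. Every node approaches its own set of optimal values at the synchronous worst-case rate, although different nodes may not settle on the same solution. Over the full step-size ranges of [1], our contributions are as follows.

1. For convex problems under total asynchrony, we prove an $O(1/m)$ last-iterate rate at every node after $m$ epochs (Theorem 1). The leading constant cannot be improved, even without delays.
2. We show that uniqueness of the fixed point is necessary and sufficient for convergence under total asynchrony (Theorem 2). This replaces the strong convexity in [1, Thm. 1] by the weakest possible condition.
3. We prove linear rates when the local curvatures are positive definite only on average, or when the penalized objective has quadratic growth (Theorem 3).
4. For convex problems under partial asynchrony, we prove an $O(1/k)$ rate for the joint iterate (Theorem 4), where [1, Thm. 2] is asymptotic.
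5. We extend these results from Prox-DGD to DGD-ATC (Theorem 5).

Since the algorithms are unchanged, their fixed points still solve the consensus problem only approximately.

Our Lyapunov function is a Moreau envelope whose parameter grows with the number of remaining steps. Condat and Richtárik [13], who credit the idea to Grimmer and Shen, use such envelopes for centralized proximal SGD. The new step here is to take the envelope of each node's marginal objective and to offset its parameter by a diagonal entry of the Laplacian pseudoinverse. This gives an inequality for a single node update that holds however outdated its inputs are.

### Paper Organization and Notation

Section II states the problem and introduces the node-wise optimality measure. Section III analyzes the asynchronous Prox-DGD, and Section IV treats DGD-ATC. Section V gives worst-case examples and Section VI concludes. The proofs are in the Appendix.

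We write $\|\cdot\|$ for the Euclidean or spectral norm, $\mathbf 1$ for the all-one vector, and $\iota_i$ for the $i$th unit vector of $\mathbb R^n$. A bold vector $\mathbf x\in\mathbb R^{nd}$ has blocks $x_i\in\mathbb R^d$. Matrices $A\in\mathbb R^{n\times n}$ act block-wise, $(A\mathbf x)_i=\sum_jA_{ij}x_j$, and $\|\mathbf x\|_A^2=\langle\mathbf x,A\mathbf x\rangle$. The convex conjugate of $g$ is $g^*$, and $\operatorname{prox}_g(x)$ is the minimizer of $g(\cdot)+\frac12\|\cdot-x\|^2$. A function is $L$-smooth if its gradient is $L$-Lipschitz.

## II. Problem Formulation and Prox-DGD

This section describes the problem, recalls the synchronous method, and defines the error of an individual node.

### A. Consensus Optimization

The nodes $\mathcal V=\{1,\dots,n\}$, $n\ge2$, of a graph $\mathcal G$ aim to solve
$$\underset{x\in\mathbb R^d}{\text{minimize}}\quad F(x)=\sum_{i\in\mathcal V}\big(f_i(x)+h_i(x)\big),\tag{1}$$
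whose optimal value we denote by $F_{\rm opt}$. Node $i$ knows $f_i$ and $h_i$ and communicates with its neighbors $\mathcal N_i$, using weights $W=(w_{ij})$.

**Assumption 1.** The graph $\mathcal G$ is undirected and connected. The matrix $W$ is symmetric and stochastic, and $w_{ij}>0$ exactly when $j\in\mathcal N_i\cup\{i\}$.

**Assumption 2.** Each $f_i:\mathbb R^d\to\mathbb R$ is convex and $L_i$-smooth with $L_i>0$. Each $h_i:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ is proper, closed, and convex.

### B. Synchronous Prox-DGD

With step-size $\alpha>0$, Prox-DGD iterates $x_i^{k+1}=\mathrm T_i(\mathbf x^k)$, where
$$\mathrm T_i(\mathbf x)=\operatorname{prox}_{\alpha h_i}\Big(\sum_jw_{ij}x_j-\alpha\nabla f_i(x_i)\Big).\tag{2}$$
Its fixed points are the minimizers of the penalized objective
$$\Phi(\mathbf x)=\sum_i\big(f_i(x_i)+h_i(x_i)\big)+\frac1{2\alpha}\|\mathbf x\|_M^2,\qquad M=I-W.\tag{3}$$

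**Assumption 3.** The set $X^\star$ of minimizers of $\Phi$ is non-empty.

Let $\Phi^\star=\min\Phi$ and $X_i^\star=\{x_i^\star:\mathbf x^\star\in X^\star\}$. Since the penalty vanishes at consensus, $\Phi^\star\le F_{\rm opt}$.

### C. Optimality of a Single Node

Under total asynchrony, $\Phi(\mathbf x^k)$ need not tend to $\Phi^\star$ (see Theorem 2). We therefore measure the error of node $i$ by
$$E_i(x)=\inf\{\Phi(\mathbf u):u_i=x\}-\Phi^\star.\tag{4}$$
We also use a smoothed version. Let $Z$ be the pseudoinverse of $M$ and let $\zeta=\max_iZ_{ii}$. Then $\zeta\le1/(1-\lambda_2)$, where $\lambda_2$ is the second largest eigenvalue of $W$. For $c>\zeta$, define
$$E_i^c(x)=\min_{\mathbf u}\Big\{\Phi(\mathbf u)+\frac{\|x-u_i\|^2}{2\alpha(c-Z_{ii})}\Big\}-\Phi^\star.\tag{5}$$

**Lemma 1.** *Suppose that Assumptions 1–3 hold and $c>\zeta$. Then $E_i^c$ is continuous and non-negative, vanishes exactly on $X_i^\star$, and satisfies*
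$$E_i^c(x)\le\frac{\operatorname{dist}^2(x,X_i^\star)}{2\alpha(c-\zeta)}.\tag{6}$$
*If, in addition, each $f_l+h_l$ is $G_l$-Lipschitz continuous and $G=\sum_lG_l$, then*
$$F(x)-\Phi^\star\le E_i^c(x)+2\alpha cG^2.\tag{7}$$

*Proof.* See Appendix B.

## III. Asynchronous Prox-DGD

In this section, we recall the asynchronous algorithm of [1] and analyze it without strong convexity.

### A. Algorithm Description

Each node stores the latest message from every neighbor. On activation, it applies (2) to these messages and its own iterate, and broadcasts the result. If $\mathcal K_i$ is the set of iterations at which node $i$ is active, then
$$x_i^{k+1}=\begin{cases}\mathrm T_i\big(x_1^{s_{i1}^k},\dots,x_n^{s_{in}^k}\big),&k\in\mathcal K_i,\\ x_i^k,&\text{otherwise.}\end{cases}\tag{8}$$
Here $s_{ij}^k\in\{0,\dots,k\}$ is the index of the copy of $x_j$ that node $i$ uses. We set $s_{ij}^k=k$ for $j\notin\mathcal N_i$, and in particular $s_{ii}^k=k$. The sets $\mathcal K_i$ and the indices $s_{ij}^k$ form the *schedule*.

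### B. Convergence Analysis

**Assumption 4 (total asynchrony).** Each $\mathcal K_i$ is infinite, and $s_{ij}^k\to\infty$ as $k\to\infty$ for all $i,j$.

As in [1], [10], we count time in *epochs*. Let $k^0=0$. Let $k^{m+1}$ be the smallest $k$ such that, for all $t\ge k$ and all $i$, node $i$ has updated before iteration $t$ and its last such update used only indices at least $k^m$. Under Assumption 4, every $k^m$ is finite. In a synchronous execution, $k^m=m$.

We use the delay-free step-size range of [1],
$$0<\alpha<2\min_i\frac{w_{ii}}{L_i},\tag{9}$$
and the constant
$$c_0=\zeta+\max_i\frac1{\min\{w_{ii},\,2w_{ii}-\alpha L_i\}}.\tag{10}$$
This constant appears only in the analysis. All our rates rest on the following inequality.

**Lemma 2.** *Suppose that Assumptions 1–3 and (9) hold. For all $c\ge c_0$, $i\in\mathcal V$, and $\mathbf x\in\mathbb R^{nd}$,*
$$E_i^c(\mathrm T_i(\mathbf x))\le\sum_jw_{ij}E_j^{c+2/n}(x_j).\tag{11}$$

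*Proof.* See Appendix C.

Each term on the right involves one block only, so the blocks may come from different iterations. Tracing an iterate back through $m$ epochs raises $c$ by $2m/n$, and (6) then gives a rate. Let $R=\max_i\operatorname{dist}(x_i^0,X_i^\star)$.

**Theorem 1 (total asynchrony).** *Suppose that Assumptions 1–4 and (9) hold, and let $\{\mathbf x^k\}$ be generated by (8). For all $i\in\mathcal V$ and $m\ge1$,*
$$E_i^{c_0}(x_i^k)\le\frac{nR^2}{4\alpha m}\qquad\forall k\ge k^m,\tag{12}$$
$$E_i(x_i^k)\le\frac{25\,c_0\,nR^2}{\alpha m}\qquad\forall k\ge k^{m+1}.\tag{13}$$
*Moreover, $\{\mathbf x^k\}$ is bounded and $\operatorname{dist}(x_i^k,X_i^\star)\to0$ for every $i$.*

*Proof.* See Appendix D.

The theorem concerns the current iterates, with no averaging or selection. For Lipschitz objectives, (7) turns it into a guarantee for the original problem at every node:
$$F(x_i^k)-F_{\rm opt}\le\frac{nR^2}{4\alpha m}+2\alpha c_0G^2\qquad\forall k\ge k^m.$$
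The next result determines when the nodes also agree on a solution.

**Theorem 2 (convergence criterion).** *Suppose that Assumptions 1–3 and (9) hold.*

1. *If $X^\star=\{\mathbf x^\star\}$, then $\mathbf x^k\to\mathbf x^\star$ for every initial point and every schedule satisfying Assumption 4.*
2. *Otherwise, there are an initial point and a schedule satisfying Assumption 4 for which $\{\mathbf x^k\}$ does not converge and $\limsup_k\Phi(\mathbf x^k)>\Phi^\star$.*

*Proof.* See Appendix E.

For linear rates, we impose a growth condition on the network as a whole.

**Assumption 5 (growth).** One of the following holds.

- i) There are matrices $H_i\succeq0$ such that each $f_i(x)+h_i(x)-\frac12x^TH_ix$ is convex and $\frac1n\sum_iH_i\succeq\bar\mu I$ for some $\bar\mu>0$.
- ii) For some $\sigma>0$, we have $\Phi(\mathbf u)-\Phi^\star\ge\frac\sigma2\operatorname{dist}^2(\mathbf u,X^\star)$ whenever $\Phi(\mathbf u)-\Phi^\star\le R^2/(2\alpha)$.

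Condition i) holds if a single node is strongly convex. It also holds for least squares whenever the pooled data have full column rank, even if no local data set does. Condition ii) holds when $\Phi$ is convex piecewise linear-quadratic [14], as in the Lasso, and allows multiple solutions.

**Theorem 3 (linear rate).** *Suppose that Assumptions 1–5 and (9) hold. With $\chi=\sum_i\|H_i\|/(n\bar\mu)$, let*
$$N=\Big\lceil\frac1{\alpha\bar\mu}+4nc_0\chi\Big\rceil\ \text{ in case i)},\qquad N=\Big\lceil\frac n{\alpha\sigma}+nc_0\Big\rceil\ \text{ in case ii)}.$$
*Then, for all $i\in\mathcal V$, $m\ge0$, and $k\ge k^m$,*
$$\operatorname{dist}^2(x_i^k,X_i^\star)\le2^{-\lfloor m/N\rfloor}R^2.\tag{14}$$

*Proof.* See Appendix F.

When the delays are bounded, we can also bound the error of the joint iterate.

**Assumption 6 (partial asynchrony).** There are integers $B,D\ge0$ such that each $\mathcal K_i$ meets $\{k,\dots,k+B\}$ for every $k\ge0$, and $s_{ij}^k\ge k-D$ for all $i,j$ and $k\in\mathcal K_i$.

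**Theorem 4 (partial asynchrony).** *Suppose that Assumptions 1–3, 6, and (9) hold. Then $k^m\le m(B+D+1)$ and*
$$\Phi(\mathbf x^k)-\Phi^\star=O(1/k).$$
*If Assumption 5 also holds, then $\{\mathbf x^k\}$ converges R-linearly to a point of $X^\star$.*

*Proof.* See Appendix G.

The iteration counts given by (12)–(14) thus grow linearly in $B+D+1$. The constants that our proof gives for the joint iterate are much larger, being exponential in $n(B+D+1)$.

### C. Comparison with Related Methods

We group the closest results by the structure that they exploit.

***Maximum-norm contraction.*** The analysis of total asynchrony in [1] follows the classical route [2], [15], [16] of showing that the operator contracts in a block maximum norm. This fails under Assumption 2 alone. For example, if each $f_i$ is a singular quadratic and $h_i\equiv0$, the matrix of block Lipschitz constants of (2) is $W$, whose spectral radius is one. If each $f_i$ is $\mu_i$-strongly convex and $\alpha\le\min_iw_{ii}/L_i$, then [1] halves the error in $O(1/(\alpha\min_i\mu_i))$ epochs. Theorem 3, with $H_i=\mu_iI$ and $\chi=1$, replaces the smallest $\mu_i$ by the average, at the cost of an additive term $4nc_0$. The bound of [1] can be the better one when the $\mu_i$ are comparable.

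***Non-expansiveness or order preservation.*** The convex result of [1] builds on the theory in [2, Sec. 7.2] and [17], which needs bounded delays and is asymptotic. Bertsekas and El Baz [18] handle unbounded delays without contraction for convex network flow problems, and their work is a precedent for the qualitative parts of Theorems 1–2. It relies on scalar variables and an order-preserving update, which (2) generally lacks.

***A central coordinator.*** The method of [10] solves convex problems exactly under total asynchrony, with a sublinear rate in epochs. It requires a star network and a common non-smooth term. Theorem 1 allows any connected network and distinct $h_i$, including local constraints.

## IV. Asynchronous DGD-ATC for Smooth Problems

Let $h_i\equiv0$ for all $i$. In DGD-ATC, each node takes a gradient step before sending its iterate. The asynchronous method is (8) with
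$$\mathrm T_i(\mathbf x)=\sum_jw_{ij}\big(x_j-\alpha\nabla f_j(x_j)\big).\tag{15}$$
As in [1], we assume
$$W\succ0,\qquad0<\alpha<2/L,\qquad L=\max_iL_i.\tag{16}$$
The fixed points of (15) are the minimizers of (3) with $M=W^{-1}-I$. In this section, $\Phi$, $X^\star$, $Z$, $\zeta$, $E_i$, and $E_i^c$ are defined with this $M$, and $c_0=\zeta+1/\min\{1,2-\alpha L\}$.

**Theorem 5.** *With these definitions and with (16) in place of (9), Lemmas 1–2 and Theorems 1–4 hold for the asynchronous DGD-ATC, except that the right-hand side of (13) is divided by $w_{ii}$.*

*Proof.* See Appendix H.

## V. Worst-Case Examples

***The constant in (12) is sharp.*** We adapt the standard worst case of the proximal point method [19]. Fix any network, $\alpha$, $R>0$, and $m\ge1$. Let $d=1$, $f_i\equiv0$, and $h_i(x)=\gamma|x|$ with $\gamma=R/(2\alpha m)$. Then $X^\star=\{\mathbf 0\}$ and $\Phi^\star=0$. A synchronous run from $x_i^0=R$ gives $x_i^m=R/2$. By (7) with $G=n\gamma$,
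$$E_i(x_i^m)\ge E_i^{c_0}(x_i^m)\ge\frac{nR^2}{4\alpha m}\Big(1-\frac{2nc_0}m\Big).\tag{17}$$
Hence neither the constant $1/4$ in (12) nor the order $1/m$ in (13) can be improved. To leading order, the worst-case value of $E_i^{c_0}$ after $m$ epochs is the same with arbitrary delays as with none.

***Strong convexity of $F$ does not suffice.*** Let $n=2$, $d=1$, $h_i\equiv0$, $f_1(x)=x+\frac12\max\{x,0\}^2$, and $f_2(x)=f_1(-x)$. Then $F(x)=x^2/2$. However, every pair $x_1\le0\le x_2$ with $x_2-x_1=\alpha/w_{12}$ is a fixed point of (2), so the second case of Theorem 2 applies. This is why Assumption 5 i) is stated in terms of local curvatures.

## VI. Conclusion

We have shown that the asynchronous Prox-DGD and DGD-ATC need neither strong convexity nor bounded delays to make quantifiable progress with delay-free step-sizes. Every node attains an $O(1/m)$ error on convex problems, and uniqueness of the fixed point decides whether the joint iterate converges under all schedules. Our proof uses the symmetry of $W$, and we leave directed networks open.

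## Appendix

### A. Preliminaries

The matrix $M$ is symmetric and positive semidefinite, and its null space is spanned by $\mathbf 1$. Fix $\mathbf x^\star\in X^\star$ and let $a_i^\star=\alpha\nabla f_i(x_i^\star)$. By optimality, there are $b_i^\star\in\alpha\partial h_i(x_i^\star)$ with $a_i^\star+b_i^\star+(M\mathbf x^\star)_i=0$. Define
$$\varphi_i(v)=\alpha f_i(x_i^\star+v)-\alpha f_i(x_i^\star)-\langle a_i^\star,v\rangle,$$
$$\psi_i(v)=\alpha h_i(x_i^\star+v)-\alpha h_i(x_i^\star)-\langle b_i^\star,v\rangle.$$
Both functions are closed, convex, non-negative, and zero at the origin. Moreover, $\varphi_i$ is $\ell_i$-smooth with $\ell_i=\alpha L_i$. For a given $c>\zeta$, put
$$\kappa_i=c-Z_{ii},\qquad P_i(e,\mathbf v)=\frac12\|\mathbf v\|_M^2+\frac{\|e-v_i\|^2}{2\kappa_i}.$$
The optimality condition cancels the linear terms, so that
$$\Psi(\mathbf v):=\alpha\big(\Phi(\mathbf x^\star+\mathbf v)-\Phi^\star\big)=\sum_l(\varphi_l+\psi_l)(v_l)+\tfrac12\|\mathbf v\|_M^2,\tag{18}$$
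$$V_i^c(e):=\alpha E_i^c(x_i^\star+e)=\min_{\mathbf v}\Big\{\sum_l(\varphi_l+\psi_l)(v_l)+P_i(e,\mathbf v)\Big\},\tag{19}$$
$$\mathrm U_i(\mathbf e):=\mathrm T_i(\mathbf x^\star+\mathbf e)-x_i^\star=\operatorname{prox}_{\psi_i}\Big(\sum_jw_{ij}e_j-\nabla\varphi_i(e_i)\Big).\tag{20}$$
The minimum in (19) is attained because $P_i(e,\cdot)$ is strongly convex. We write $e_i^k=x_i^k-x_i^\star$.

Let $C$ be the closed convex set on which all $\varphi_l$ and $\psi_l$ vanish. By (18), $X^\star=\{\mathbf x^\star+\mathbf 1\otimes v:v\in C\}$ and $X_i^\star=x_i^\star+C$. Under (9), the update has two properties.

- **(P1)** $\|\mathrm U_i(\mathbf e)-\mathrm U_i(\mathbf e')\|\le\max_j\|e_j-e_j'\|$. As in [1], this follows because $\operatorname{prox}_{\psi_i}$ and $I-\nabla\varphi_i/w_{ii}$ are non-expansive.
- **(P2)** If all $e_j\in C$, then $\mathrm U_i(\mathbf e)=\sum_jw_{ij}e_j\in C$. This follows because every point of $C$ minimizes both $\varphi_i$ and $\psi_i$.

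We also need two elementary inequalities. First, $q=\iota_i-\iota_l$ lies in the range of $M$, which gives the effective-resistance bound $\|v_i-v_l\|^2\le(q^TZq)\|\mathbf v\|_M^2$. Since $Z\succeq0$, we have $\kappa_i+q^TZq=c+Z_{ll}-2Z_{il}\le4c$. The triangle and Cauchy–Schwarz inequalities then yield
$$\|e-v_l\|^2\le8c\,P_i(e,\mathbf v)\qquad\forall i,l,e,\mathbf v.\tag{21}$$
Second, by the descent lemma, every non-negative $\lambda$-smooth function $g$ satisfies
$$\|\nabla g(x)\|^2\le2\lambda g(x),\qquad g(y)\le2g(x)+\lambda\|y-x\|^2.\tag{22}$$

### B. Proof of Lemma 1

The function $E_i^c$ is non-negative, finite, and convex, and hence continuous. Because the minimum in (5) is attained, $E_i^c(x)=0$ exactly when $x=u_i$ for some $\mathbf u\in X^\star$. Restricting $\mathbf u$ to $X^\star$ gives (6).

For (7), let $\mathbf u$ attain (5) and put $P=P_i(x,\mathbf u)$. By (21),
$$\alpha F(x)-\alpha\sum_l(f_l+h_l)(u_l)\le\alpha G\sqrt{8cP}\le P+2c\alpha^2G^2.$$
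Since $\alpha\sum_l(f_l+h_l)(u_l)+P=\alpha(E_i^c(x)+\Phi^\star)$, this is (7). ∎

### C. Proof of Lemma 2

We must show that $V_i^c(\mathrm U_i(\mathbf e))\le\sum_jw_{ij}V_j^{c+2/n}(e_j)$. Step 1 writes $V_i^c$ as a maximum of affine functions. Steps 2–4 treat the three operations in (20), and Step 5 combines them.

**Step 1: dual representation.** Call a pair $(\mathbf a,\mathbf b)$ admissible if $\Gamma=\sum_l(\varphi_l^*(a_l)+\psi_l^*(b_l))$ is finite. Write $\mathbf g=\mathbf a+\mathbf b$ and $p=\sum_lg_l$, and define
$$\Lambda_i^c(e;\mathbf a,\mathbf b)=\langle p,e\rangle-\frac{\kappa_i}2\|p\|^2-\frac12\|\mathbf g-\iota_i\otimes p\|_Z^2-\Gamma.\tag{23}$$
Expanding the third term and using $\kappa_i+Z_{ii}=c$ gives
$$\Lambda_i^c(e;\mathbf a,\mathbf b)=\langle p,e+(Z\mathbf g)_i\rangle-\frac c2\|p\|^2-\frac12\|\mathbf g\|_Z^2-\Gamma.\tag{24}$$
We claim that
$$V_i^c(e)=\max_{(\mathbf a,\mathbf b)\text{ admissible}}\Lambda_i^c(e;\mathbf a,\mathbf b).\tag{25}$$

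To see this, write $\langle\mathbf g,\mathbf v\rangle=\langle\mathbf g-\iota_i\otimes p,\mathbf v\rangle+\langle p,v_i\rangle$. The blocks of $\mathbf g-\iota_i\otimes p$ sum to zero, so the first term, like $\|\mathbf v\|_M^2$, is unchanged when a common vector is added to all blocks of $\mathbf v$. We can therefore minimize separately over $v_i$ and over $\mathbf v$ modulo such shifts, which gives
$$\min_{\mathbf v}\{\langle\mathbf g,\mathbf v\rangle+P_i(e,\mathbf v)\}=\Lambda_i^c(e;\mathbf a,\mathbf b)+\Gamma.$$
The Fenchel–Young inequality now shows that $V_i^c\ge\Lambda_i^c$. At the minimizer $\mathbf v$ of (19), there are $a_l=\nabla\varphi_l(v_l)$ and $b_l\in\partial\psi_l(v_l)$ with $\mathbf g+\nabla_{\mathbf v}P_i(e,\mathbf v)=0$. This pair gives equality, which proves (25).

Note that changing only $a_i$ or $b_i$ leaves $\mathbf g-\iota_i\otimes p$ in (23) unchanged.

**Step 2: averaging.** Since $(I-W)Z=I-\mathbf 1\mathbf 1^T/n$, we have
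$$\sum_jw_{ij}(Z\mathbf g)_j=(Z\mathbf g)_i-g_i+p/n.$$
In (24), the term $p/n$ contributes $\|p\|^2/n$, which is cancelled exactly by raising $c$ by $2/n$. Hence, for any $y_1,\dots,y_n\in\mathbb R^d$ and any admissible pair,
$$\sum_jw_{ij}\Lambda_j^{c+2/n}(y_j;\mathbf a,\mathbf b)=\Lambda_i^c\Big(\sum_jw_{ij}y_j-g_i;\mathbf a,\mathbf b\Big).\tag{26}$$

**Step 3: gradient step.** Let $t>0$ be such that $\eta:=t/\kappa_i\le\min\{1,2-t\ell_i\}$. We show that, for every $e$ and every admissible pair,
$$\Lambda_i^c\big(e-t(\nabla\varphi_i(e)-a_i);\mathbf a,\mathbf b\big)\le V_i^c(e).\tag{27}$$
Let $\Delta=\nabla\varphi_i(e)-a_i$, and obtain $\mathbf a'$ from $\mathbf a$ by replacing $a_i$ with $a_i'=a_i+\eta\Delta$. The function $\xi=\varphi_i^*-\langle e,\cdot\rangle$ is $1/\ell_i$-strongly convex and is minimized at $a_i+\Delta$. Therefore,
$$\begin{aligned}\xi(a_i)-\xi(a_i')&\ge\eta\big(\xi(a_i)-\xi(a_i+\Delta)\big)+\frac{\eta(1-\eta)}{2\ell_i}\|\Delta\|^2\\&\ge\frac{\eta(2-\eta)}{2\ell_i}\|\Delta\|^2\ge\frac{\kappa_i\eta^2}2\|\Delta\|^2,\end{aligned}$$
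where the last step uses $2-\eta\ge t\ell_i$ and $t=\kappa_i\eta$. In particular, $(\mathbf a',\mathbf b)$ is admissible. By (23),
$$\begin{aligned}\Lambda_i^c(e;\mathbf a',\mathbf b)-\Lambda_i^c(e;\mathbf a,\mathbf b)&=\xi(a_i)-\xi(a_i')-\kappa_i\eta\langle p,\Delta\rangle-\frac{\kappa_i\eta^2}2\|\Delta\|^2\\&\ge-t\langle p,\Delta\rangle.\end{aligned}$$
Thus $\Lambda_i^c(e-t\Delta;\mathbf a,\mathbf b)\le\Lambda_i^c(e;\mathbf a',\mathbf b)$, and (25) gives (27).

**Step 4: proximal step.** Let $e^+=\operatorname{prox}_{\psi_i}(z)$. We show that for every admissible $(\mathbf a,\mathbf b)$ there is an admissible $(\mathbf a,\mathbf b')$ with
$$\Lambda_i^c(e^+;\mathbf a,\mathbf b)\le\Lambda_i^c(z-b_i';\mathbf a,\mathbf b').\tag{28}$$
Let $\Delta=z-e^+-b_i$ and $\theta=1/(1+\kappa_i)$. Replace $b_i$ by $b_i'=b_i+\theta\Delta$, so that $p$ becomes $p'=p+\theta\Delta$. Since $z-e^+\in\partial\psi_i(e^+)$, the convex function $\psi_i^*-\langle e^+,\cdot\rangle$ is minimized at $b_i+\Delta$. It is therefore no larger at $b_i'$ than at $b_i$. By (23),
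$$\Lambda_i^c(e^+;\mathbf a,\mathbf b)-\Lambda_i^c(e^+;\mathbf a,\mathbf b')\le\frac{\kappa_i}2\big(\|p'\|^2-\|p\|^2\big)\le\langle p',\kappa_i\theta\Delta\rangle.$$
Because $z-b_i'=e^++(1-\theta)\Delta=e^++\kappa_i\theta\Delta$, this is (28).

**Step 5: combination.** Let $z=\sum_jw_{ij}e_j-\nabla\varphi_i(e_i)$ and $e^+=\mathrm U_i(\mathbf e)$. Choose $(\mathbf a,\mathbf b)$ attaining (25) at $e^+$, and take $\mathbf b'$ from Step 4. Set
$$y_i=e_i-\frac{\nabla\varphi_i(e_i)-a_i}{w_{ii}},\qquad y_j=e_j\quad(j\ne i).$$
Then $z-b_i'=\sum_jw_{ij}y_j-(a_i+b_i')$. By (28) and (26),
$$V_i^c(e^+)\le\sum_jw_{ij}\Lambda_j^{c+2/n}(y_j;\mathbf a,\mathbf b')\le\sum_jw_{ij}V_j^{c+2/n}(e_j).$$
The last inequality uses (25) for $j\ne i$. For $j=i$, it uses (27) with $t=1/w_{ii}$ and parameter $c+2/n$. The condition of Step 3 then reads $c+2/n-Z_{ii}\ge1/\min\{w_{ii},2w_{ii}-\ell_i\}$, which holds by (10). ∎

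### D. Proof of Theorem 1

*1) The bound (12).* By (P1), $\mathrm U_i(\mathbf 0)=0$, and induction on $k$, we have $\|e_i^k\|\le\max_j\|e_j^0\|$. Applying (P1) and (P2) with $e_j'$ the projection of $e_j$ onto $C$ shows in the same way that $\operatorname{dist}(e_i^k,C)\le R$. Define
$$R_m=\sup_{k\ge k^m}\max_i\operatorname{dist}(e_i^k,C),\qquad S_m(c)=\sup_{k\ge k^m}\max_iV_i^c(e_i^k),$$
so that $R_0=R$.

For $k\ge k^{m+1}$, each $e_i^k$ is obtained by applying $\mathrm U_i$ to blocks with indices at least $k^m$. Lemma 2 therefore gives $S_{m+1}(c)\le S_m(c+2/n)$ for all $c\ge c_0$. Iterating and using (6), we obtain
$$S_{r+m}(c_0)\le S_r\Big(c_0+\frac{2m}n\Big)\le\frac{nR_r^2}{4m}\qquad\forall r\ge0,\ m\ge1.\tag{29}$$
The case $r=0$ is (12). By (12) and Lemma 1, every cluster point of the bounded sequence $\{x_i^k\}$ lies in $X_i^\star$. Hence $\operatorname{dist}(x_i^k,X_i^\star)\to0$.

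*2) The bound (13).* This follows from the next lemma with $\epsilon=S_m(c_0)\le nR^2/(4m)$.

**Lemma 3.** *If $V_j^{c_0}(e_j)\le\epsilon$ for all $j$, then $e^+=\mathrm U_i(\mathbf e)$ satisfies*
$$\alpha E_i(x_i^\star+e^+)\le100c_0\epsilon,\qquad\Big\|e^+-\sum_jw_{ij}e_j\Big\|\le11\sqrt{c_0\epsilon}.$$

*Proof.* Write $c=c_0\ge1$. Let $\mathbf v^j$ attain $V_j^c(e_j)$ in (19), and put $\mathbf v=\sum_jw_{ij}\mathbf v^j$. By convexity, $\Psi(\mathbf v)\le\epsilon$. By (21), $\|e_j-v_i^j\|^2\le8c\epsilon$ for each $j$, so
$$\Big\|\sum_jw_{ij}e_j-v_i\Big\|\le\sqrt{8c\epsilon}.$$
By (22), $\ell_j\le2$, and $\kappa_j\le c$,
$$\varphi_j(e_j)\le2\varphi_j(v_j^j)+2\|e_j-v_j^j\|^2\le4c\epsilon,\qquad\|\nabla\varphi_j(e_j)\|\le4\sqrt{c\epsilon}.$$
Hence $z=\sum_jw_{ij}e_j-\nabla\varphi_i(e_i)$ satisfies $\|z-v_i\|^2\le(\sqrt8+4)^2c\epsilon\le47c\epsilon$. Since $e^+$ minimizes the $1$-strongly convex function $\psi_i+\frac12\|\cdot-z\|^2$,
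$$2\psi_i(e^+)+\|e^+-z\|^2+\|e^+-v_i\|^2\le2\psi_i(v_i)+\|v_i-z\|^2\le49c\epsilon.\tag{30}$$
Thus $\|e^+-z\|\le7\sqrt{c\epsilon}$, which proves the second claim.

For the first claim, let $\mathbf v'$ be $\mathbf v$ with block $i$ replaced by $e^+$. The function $\sum_l\varphi_l(v_l)+\frac12\|\mathbf v\|_M^2$ is non-negative, and it is $2$-smooth in block $i$ because $\ell_i+1-w_{ii}\le2$. By (22) and (30),
$$\alpha E_i(x_i^\star+e^+)\le\Psi(\mathbf v')\le2\Psi(\mathbf v)+\psi_i(e^+)+2\|e^+-v_i\|^2\le100c\epsilon.\qquad∎$$

### E. Proof of Theorem 2

The first part is immediate from Theorem 1. For the second, we extend the swapping construction of [2, Sec. 7.1] to any connected graph.

Choose $v\in C\setminus\{0\}$, and start from $e_1^0=v$ and $e_j^0=0$ for $j\ne1$. By (P2), $e_i^k=t_i^kv$, where the scalars $t_i^k\in[0,1]$ follow asynchronous averaging with weights $W$.

Split the nodes into the groups $\{1\}$ and $\{2,\dots,n\}$, and split time into phases $r=0,1,\dots$. All nodes update at every iteration. They use current values from their own group, and values frozen at the start of the phase from the other group.

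If a phase lasted forever, $t_1^k$ would converge to a convex combination of its neighbors' frozen values. Every other $t_j^k$ would converge to the frozen value of node 1, because a proper principal submatrix of the irreducible stochastic matrix $W$ has spectral radius below one. End phase $r$, after at least one iteration, once all values are within $2^{-r-3}$ of these limits. Each phase is finite, so Assumption 4 holds.

The accumulated error is below $\sum_r2^{-r-3}=1/4$. By induction, at the end of each phase one group lies in $[3/4,1]$ and the other in $[0,1/4]$, and the two groups alternate. Hence $\{\mathbf x^k\}$ does not converge. At these times $|t_1^k-t_2^k|\ge1/2$, so $\Psi(\mathbf e^k)=\frac12\|\mathbf e^k\|_M^2$ is bounded away from zero. ∎

### F. Proof of Theorem 3

We show that every iterate $e=e_i^k$ satisfies
$$\operatorname{dist}^2(e,C)\le\frac{2N}nV_i^{c_0}(e).\tag{31}$$
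Together with (29), this gives $R_{r+N}^2\le R_r^2/2$. Since $R_m$ is non-increasing, (14) follows. Let $\mathbf v$ attain $V_i^{c_0}(e)$ in (19).

*Case i).* The function $\varphi_l+\psi_l$ is minimized at the origin and remains convex after subtracting $\frac\alpha2\|\cdot\|_{H_l}^2$. Hence $(\varphi_l+\psi_l)(v_l)\ge\frac\alpha2\|v_l\|_{H_l}^2$. Put $A=\sum_l(\varphi_l+\psi_l)(v_l)$ and $P=P_i(e,\mathbf v)$. By Minkowski's inequality and (21),
$$\sqrt{n\bar\mu}\,\|e\|\le\Big(\sum_l\|v_l\|_{H_l}^2\Big)^{1/2}+\Big(\sum_l\|e-v_l\|_{H_l}^2\Big)^{1/2}\le\sqrt{\frac{2A}\alpha}+\sqrt{8c_0n\bar\mu\chi P}.$$
By Cauchy–Schwarz, $\|e\|^2\le2\big(\frac1{\alpha n\bar\mu}+4c_0\chi\big)(A+P)$. Since $A+P=V_i^{c_0}(e)$, (31) follows.

*Case ii).* By (6) and $c_0-\zeta\ge1$, we have $\Psi(\mathbf v)\le V_i^{c_0}(e)\le R^2/2$. The growth condition thus applies at $\mathbf x^\star+\mathbf v$, and
$$\operatorname{dist}(e,C)\le\|e-v_i\|+\sqrt{2\Psi(\mathbf v)/(\alpha\sigma)}.$$
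By Cauchy–Schwarz, $\operatorname{dist}^2(e,C)\le2\big(c_0+\frac1{\alpha\sigma}\big)V_i^{c_0}(e)$, which gives (31). ∎

### G. Proof of Theorem 4

Let $\tau=B+D+1$. If $t\ge k^m+\tau$, the last update of any node before $t$ occurs no earlier than $k^m+D$, and so uses indices at least $k^m$. Hence $k^m\le m\tau$.

Write each update as $e_i^{t+1}=\sum_jw_{ij}e_j^{s_{ij}^t}+\nu_i^t$, and let $\bar\nu^k$ be the supremum of $\|\nu_i^t\|$ over all updates with $t\ge k$. By Lemma 3, $\bar\nu^k\le11\sqrt{c_0S_m(c_0)}$ for $k\ge m\tau+D$. By (29), $\bar\nu^k=O(k^{-1/2})$.

We now apply the standard argument for averaging with bounded delays [2, Sec. 7.3]. For $k\ge D$, let $\Theta^k$ be the diameter of the window $\{e_j^t:j\in\mathcal V,\ k-D\le t\le k\}$. With $\omega$ the smallest positive entry of $W$, we claim that
$$\Theta^{k+n\tau}\le(1-\omega^{n\tau})\Theta^k+2n\tau\bar\nu^k.\tag{32}$$

Let $y_j^t=e_j^t$ for $t\le k$, and let $y_j^t$ follow the same schedule afterwards with all $\nu_i^t=0$. By induction on $t\ge k$, we have $\|y_j^t-e_j^t\|\le(t-k)\bar\nu^k$, and $y_j^t$ is a convex combination of the window points in which the coefficient of $e_1^k$ is either zero or at least $\omega^{t-k}$.

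Once this coefficient is positive at a node, it stays positive, because $w_{jj}>0$ and $s_{jj}^t=t$. It then becomes positive at each neighbor within $\tau$ iterations. It is therefore at least $\omega^{n\tau}$ at every node for all $t\in[k+n\tau-D,k+n\tau]$. The corresponding points $y_j^t$ have diameter at most $(1-\omega^{n\tau})\Theta^k$, which proves (32).

Unrolling (32) gives $\Theta^k=O(k^{-1/2})$. By (18), $(\varphi_i+\psi_i)(e_i^k)\le\alpha E_i(x_i^k)$. Therefore, by (13),
$$\Psi(\mathbf e^k)\le\alpha\sum_iE_i(x_i^k)+\frac{n\|M\|}2(\Theta^k)^2=O(1/k).$$

Under Assumption 5, $S_m(c_0)\le R_m^2/2$ decays geometrically by Theorem 3. So does $\bar\nu^k$ and, by (32), so does $\Theta^k$. Since $\|e_i^{k+1}-e_i^k\|\le\Theta^k+\bar\nu^k$, the sequence $\{\mathbf e^k\}$ converges R-linearly. The blocks of its limit are equal and belong to $C$, so the limit of $\{\mathbf x^k\}$ lies in $X^\star$. ∎

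### H. Proof of Theorem 5

The matrix $M=W^{-1}-I$ is again symmetric and positive semidefinite, with null space spanned by $\mathbf 1$. Appendices A and B therefore carry over with $\psi_i\equiv0$ and with (20) replaced by
$$\mathrm U_i(\mathbf e)=\sum_jw_{ij}\big(e_j-\nabla\varphi_j(e_j)\big).$$
Property (P1) holds because $\ell_j<2$, and (P2) holds because $\nabla\varphi_j$ vanishes on $C$. The proofs of Theorems 1–4 use the update only through (P1), (P2), Lemma 2, and Lemma 3. It remains to check the two lemmas.

*1) Lemma 2.* Steps 1 and 3 of Appendix C are unchanged, and admissibility now forces $\mathbf b=\mathbf 0$. Since $I-W=WM$, we have $(I-W)Z=W-\mathbf 1\mathbf 1^T/n$. Thus (26) becomes
$$\sum_jw_{ij}\Lambda_j^{c+2/n}(y_j;\mathbf a,\mathbf 0)=\Lambda_i^c\Big(\sum_jw_{ij}(y_j-a_j);\mathbf a,\mathbf 0\Big).$$
Choose $\mathbf a$ attaining (25) at $\mathrm U_i(\mathbf e)$, and set $y_j=e_j-(\nabla\varphi_j(e_j)-a_j)$. The right-hand side is then $V_i^c(\mathrm U_i(\mathbf e))$. By (27) with $t=1$, which the new $c_0$ permits, the left-hand side is at most $\sum_jw_{ij}V_j^{c+2/n}(e_j)$.

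*2) Lemma 3.* With $c=c_0$ and $\mathbf v$ as before, the bounds $\Psi(\mathbf v)\le\epsilon$, $\|\sum_jw_{ij}e_j-v_i\|\le\sqrt{8c\epsilon}$, and $\|\nabla\varphi_j(e_j)\|\le4\sqrt{c\epsilon}$ are unchanged. They give the second claim, and show that $\delta=e^+-v_i$ satisfies $\|\delta\|^2\le47c\epsilon$.

Let $q=W\iota_i/w_{ii}$, so that block $i$ of $\mathbf v+q\otimes\delta$ is $e^+$. The function $y\mapsto\Psi(\mathbf v+q\otimes y)$ is non-negative and smooth with constant at most
$$q^T(M+2I)q=\frac{(W+W^2)_{ii}}{w_{ii}^2}\le\frac2{w_{ii}},$$
where we used $W^2\preceq W$. By (22),
$$\alpha E_i(x_i^\star+e^+)\le2\epsilon+\frac{94c\epsilon}{w_{ii}}\le\frac{100c\epsilon}{w_{ii}}.$$
This is the first claim with the stated factor $1/w_{ii}$. ∎
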